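\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Kl}{\mathrm{Kl}}

\begin{document}

\title[Gaussian distribution over function fields]{Gaussian distribution for the divisor function, Hecke eigenvalues and primes in arithmetic progressions over function fields}
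\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouvry, Ganguly, Kowalski and Michel proved that sums of length $X$ of the divisor function, or of Hecke eigenvalues, in residue classes modulo a prime $p$ are Gaussian when $p=X^{1/2+o(1)}$. They predicted that this persists up to $p=X^{1-\delta}$. We prove the analogue of this prediction over $\Fq[t]$, for large odd $q$, in the whole range and for every squarefree modulus. In large characteristic we also treat primes, which gives the analogue of a conjecture of Hooley, and the M\"obius function. The proof determines the monodromy groups of these families by induction on the degree of the modulus.
\end{abstract}

\maketitle

\section{Introduction}

The error term for an arithmetic function in a residue class is expected to behave like a Gaussian random variable as the class varies. For primes this goes back to Hooley~\cite{Ho}. Fouvry, Ganguly, Kowalski and Michel~\cite{FGKM} proved it for the divisor function and for Hecke eigenvalues, modulo a prime $p$, when the length of the sum is $X=p^2/Y$ with $Y\to\infty$ and $Y=p^{o(1)}$. Their result was extended to $\mathrm{GL}_N$ by Kowalski and Ricotta~\cite{KoR} and to sharp cut-offs by Lester and Yesha~\cite{LY}, under the same kind of restriction. The restriction comes from the method, which evaluates the $\kappa$-th moment only when $Y^\kappa<p$. At the end of \cite[\S 3]{FGKM} it is conjectured that all moments remain Gaussian for $X^{1/2+\epsilon}\le p\le X^{1-\delta}$.

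Over $\Fq[t]$, as $q\to\infty$, the variance is known in all ranges. This is due to Keating and Rudnick~\cite{KR} for primes and to Keating, Rodgers, Roditty-Gershon and Rudnick~\cite{KRRR} for divisor functions; see also~\cite{HKR}. These works use Parseval's identity and equidistribution in families of Dirichlet characters, an argument which is specific to the second moment. Hast and Matei~\cite{HM} gave upper bounds for higher moments in short intervals, and Sawin~\cite{Sa} bounded the error term in individual progressions. We will determine the limiting distribution.

Let $P\in\Fq[t]$ be monic and squarefree of degree $m\ge2$, and let $\varphi(P)$ be the number of invertible classes modulo $P$. Let $M_n$ be the space of monic polynomials of degree $n$. For a function $\star$ on monic polynomials and an invertible class $a$, put
$$
E_\star(a)=q^{-(n-m)/2}\Bigl(\sum_{\substack{f\in M_n(\Fq)\\ f\equiv a\bmod P}}\star(f)-\frac1{\varphi(P)}\sum_{\substack{f\in M_n(\Fq)\\ (f,P)=1}}\star(f)\Bigr).
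$$
Thus $q^n$ and $q^m$ play the roles of $X$ and $p$.

\begin{theorem}[Central limit theorem for the divisor function]\label{th-d}
For every $\epsilon>0$ there is $k_0$ with the following property. Let
$$
m+k_0\le n\le 2m-2,
$$
and let $q$ be odd and large enough in terms of $n$ and $\epsilon$. Then, for every monic squarefree $P$ of degree $m$ and every interval $J$,
$$
\Bigl|\frac1{\varphi(P)}\Bigl|\Bigl\{a\ :\ \binom{2m-n+1}{3}^{-1/2}E_d(a)\in J\Bigr\}\Bigr|-\frac1{\sqrt{2\pi}}\int_Je^{-x^2/2}dx\Bigr|\le\epsilon .
$$
\end{theorem}

We obtain the same for three other functions. Two of them are the von Mangoldt function $\Lambda$ and the M\"obius function $\mu$. The third is the sequence $\lambda$ of normalized Hecke eigenvalues of a cuspidal newform on $\mathrm{PGL}_2$ over $\Fq(t)$, unramified at infinity, whose level $N$ is squarefree and coprime to $P$. We write $L=\deg N$, and set $N=1$, $L=0$ for the other functions. Our standing hypotheses, and the variances, are as follows.
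\begin{equation}\label{hyp}
\begin{array}{c|l|c}
\star&\text{hypothesis}&\sigma_\star^2\\ \hline
d& q\text{ odd},\ n\le 2m-2&\binom{2m-n+1}{3}\\
\lambda& q\text{ odd},\ n\le 2m-2&1\\
\Lambda&\mathrm{char}\,\Fq>n&m-1\\
\mu&\mathrm{char}\,\Fq>n&1
\end{array}
\end{equation}

Let $T$ be the torus with $T(\Fq)=(\Fq[t]/P)^\times$. In Proposition~\ref{pr-ram} we define an explicit dense open set $U\subset T$. It contains all but a proportion $O_n(1/q)$ of the classes. Let $g_\kappa$ denote the $\kappa$-th moment of a standard Gaussian.

\begin{theorem}\label{th-mom}
For all $\kappa\ge1$ and $L\ge0$ there is $k_0$ such that, under \eqref{hyp} and for $n\ge m+k_0$,
$$
\frac1{\varphi(P)}\sum_{a\in U(\Fq)}E_\star(a)^\kappa=g_\kappa\,\sigma_\star^\kappa+O_{n,\kappa}(q^{-1/2}).
$$
\end{theorem}

The point is that $k_0$ does not depend on $m$.

\begin{corollary}[Central limit theorem]\label{cor}
Under \eqref{hyp}, the conclusion of Theorem~\ref{th-d} holds for $E_\star/\sigma_\star$ whenever $n\ge m+k_0(\epsilon,L)$ and $q\ge q_0(n,\epsilon)$.
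\end{corollary}

Both statements come from the following one, which identifies the error term with a combination of traces of large random matrices.

\begin{theorem}\label{th-mono}
For all $R\ge1$ and $L\ge0$ there is $k_0$ such that the following holds under \eqref{hyp}, for $n\ge m+k_0$. There are self-dual lisse sheaves $\cF_i$ on $U$, pure of weight $0$ and of rank at least $R$, and integers $c_i$ with $\sum c_i^2=\sigma_\star^2$, such that
$$
E_\star(a)=\sum_ic_i\,t_{\cF_i}(a)+O_n(q^{-1/2})\qquad(a\in U(\Fq)).
$$
The identity component of the geometric monodromy group of $\bigoplus\cF_i$ is the full product of the symplectic or special orthogonal groups of the $\cF_i$.
\end{theorem}

\begin{remark}
These results do not prove the conjecture of \cite{FGKM} over the integers, which would imply square-root cancellation in every individual class. Nor do they cover a fixed $q$: as in \cite{KR,KRRR}, the field must be large in terms of the degree. In Theorem~\ref{th-mom}, but not in Theorem~\ref{th-d} or Corollary~\ref{cor}, the classes outside $U$ are discarded.
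\end{remark}

\subsection{Sketch of the proof}
Fix $k=n-m$, and consider $d$ or $\lambda$. When $m=k+2$ the dual sum is very short, and the computation of \cite{FGKM} gives the first moments. By Larsen's alternative, in the form proved by Guralnick and Tiep, these determine the monodromy group.

We then add roots to $P$ one at a time. When the value of $a$ at a root of $P$ tends to $0$, the family degenerates into families for the smaller modulus. Some have the same $k$, and the others have smaller $k$. We know nothing about the monodromy of the latter, but they ramify along different hypersurfaces. This lets us isolate the former, and produces an element of rank at most $4$ in the Lie algebra of the monodromy group. The Picard--Lefschetz formula shows that local monodromies move only a small subspace, and together these facts force the group to be classical. For primes the same induction starts from $m=2$.

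The compactification that we use, with its product structure at infinity, is due to Sawin~\cite{Sa}, who also described the singularities of the fibres. We prove the versions that we need. Determining monodromy from moments is a method of Larsen and Katz~\cite{Ka2}. Induction through the boundary is familiar for families of curves, as in~\cite{AP}.

\subsection{Possible extensions}
The degeneration formula \eqref{nearby} holds for any representation of the symmetric group and in any rank. It should apply to higher divisor functions and to $\mathrm{GL}_r$. There the comparison between ranks and local monodromies is more involved, and we have not carried it out.

\subsection{Notations}
We put $k=n-m$. We fix a prime $\ell\nmid q$ and identify $\Ql$ with $\mathbb{C}$. The trace function of a sheaf $\cF$ is $t_\cF$. Averages over $T(\Fq)$ and $U(\Fq)$ are written $\Ee_T$ and $\Ee_U$. In Sections~\ref{s2} and~\ref{s3}, ``$q\to\infty$'' means that $\Fq$ runs over the extensions of the field over which the data are given. We write $\St_n$ for the $(n-1)$-dimensional standard representation of the symmetric group $\fS_n$. The \emph{drop} of a linear map $\sigma$ is the rank of $\sigma-1$. Deligne's theorems on weights~\cite{De} are used freely.

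\section{Preliminaries}\label{s2}

\subsection{The sheaves}
Let $S\subset\Pp^1$ consist of $\infty$ and the roots of $P$, and let $C=\Pp^1-S$. Over $\overline{\mathbb{F}}_q$, the coordinates $a_\alpha=a(\alpha)$, for $P(\alpha)=0$, identify $T$ with the complement in $\Pp^m$ of $m+1$ hyperplanes indexed by $S$. We call these the \emph{boundary hyperplanes}.

We distinguish three cases. In case $\lambda$, let $\cV$ be the middle extension sheaf on $\Pp^1$ attached to the newform (Drinfeld; see~\cite{Laf}). It has rank $2$, weight $0$ and trivial determinant. It is lisse away from the roots of $N$, where its monodromy is unipotent and non-trivial, and it is geometrically irreducible. In cases $d$ and $\Lambda$, let $\cV=\Ql$.

Let $s:\Aa^n\to M_n$ send $(x_1,\dots,x_n)$ to $\prod(t-x_i)$, and let $\pi$ be reduction modulo $P$, on polynomials coprime to $P$. For a representation $\rho$ of $\fS_n$, put
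$$
\cA(\rho)=(s_*\cV^{\boxtimes n}\otimes\rho)^{\fS_n},\qquad K(\rho)=R\pi_!\cA(\rho).
$$
The trace function of $K(\rho)$ at $a$ is the sum of that of $\cA(\rho)$ over the class $a$.

The following representations $\rho_i$, and their direct sums, are called \emph{admissible}. Here $j=i+k+1$, so that $i$ may be negative.
$$
\begin{array}{c|l|c|c}
\text{case}&\rho_i&h&\delta_i\ (i\ge0)\\ \hline
d&\text{irreducible of shape }(n-j,j),\ \ 0\le j\le n/2&m-k-2&\binom hi-\binom h{i-1}\\
\Lambda&\wedge^j\St_n,\ \ 0\le j<n&m-2&\binom hi\\
\lambda&\text{trivial, with }i=0&m-k-2&2^h
\end{array}
$$
The indices $i\ge0$ satisfy $i\le h/2$ in case $d$, and $i\le h$ in case $\Lambda$. Admissible representations restrict to admissible representations of smaller symmetric groups. If $t_i$ is the trace function of $\cA(\rho_i)$, then (see \cite{Sa} for the first three identities)
\begin{equation}\label{decomp}
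d=\sum_i(h-2i+1)t_i,\qquad \Lambda=\sum_i(-1)^{i+k+1}t_i,\qquad \mu=(-1)^nt_h,\qquad\lambda=t_0,
\end{equation}
where $\mu$ belongs to case $\Lambda$. We write $E_i$ for the error term of $t_i$. It is real.

\begin{lemma}\label{lm-var}
Let $k\ge L$. Then $\Ee_T(E_i^2)\ll_n1$. As $q\to\infty$, $\Ee_T(E_iE_{i'})$ tends to $1$ if $i=i'\ge0$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
For a character $\chi\neq1$ modulo $P$ we have $\sum_aE_i(a)\chi(a)=q^{m/2}\gamma_n(\chi)$, where
$$
\gamma_n(\chi)=q^{-n/2}\sum_{f\in M_n(\Fq)}t_i(f)\chi(f).
$$
By the K\"unneth formula, the last sum is $(-1)^n$ times the trace of Frobenius on
$$
(H^1_c(C,\cV\otimes\chi)^{\otimes n}\otimes\sgn\otimes\rho_i)^{\fS_n}.
$$
So $\gamma_n(\chi)\ll_n1$. By Parseval's identity this gives the first claim. It also lets us restrict to primitive odd characters, since the others form a proportion $O_m(1/q)$.

For such $\chi$, let $\Theta_\chi\in\mathrm{U}(m-1)$ be the unitarized Frobenius on $H^1_c(C,\chi)$. In cases $d$ and $\Lambda$, $(-1)^n\gamma_n(\chi)$ is the Schur function of $\Theta_\chi$ for the transpose of the shape of $\rho_i$. This transpose has $n-j=m-1-i$ rows, so the function vanishes for $i<0$. Katz~\cite{Ka3} proved that the $\Theta_\chi$ become equidistributed in $\mathrm{U}(m-1)$, and the claim follows from the orthonormality of Schur functions.

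In case $\lambda$, the twisted $L$-function has degree $2m-2+L$. By the product formula~\cite{Lau}, its functional equation is
\begin{equation}\label{fe}
\gamma_n(\chi)=\eta\,\chi(N)(\det\Theta_\chi)^2\,\overline{\gamma_r(\chi)},\qquad r=2m-2+L-n,
\end{equation}
where $|\eta|=1$ and $\eta$ does not depend on $\chi$. As $r<m$, the mean of $|\gamma_r(\chi)|^2$ is $q^{-r}\sum_{f\in M_r(\Fq)}\lambda(f)^2+o(1)$. This tends to $1$, because $\cV^{\boxtimes r}$ is generically geometrically irreducible.
\end{proof}

\subsection{Behaviour at the boundary}
In this subsection we extend $\Fq$ so that $P$ splits. For $x_i=[y_i:z_i]\in\Pp^1$, put $F_\infty=\prod z_i$ and $F_\alpha=\prod(\alpha z_i-y_i)$. Let
$$
Z=\{(x,a)\in(\Pp^1)^n\times\Aa^m\ :\ F_\alpha(x)=a_\alpha F_\infty(x)\text{ for all roots }\alpha\}.
$$
It is proper over $\Aa^m$. The open set $F_\infty\ne0$ is $\Aa^n$, and we let $u$ be its inclusion in $Z$. Put $\cK=\cV^{\boxtimes n}$.

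At a point at infinity, that is, a point with $F_\infty=0$, all the $F_\alpha$ vanish. So for each $\beta\in S$ the set $I_\beta=\{i:x_i=\beta\}$ is non-empty. With local parameters $w_i$ at these $x_i$, the equations of $Z$ are
$$
(\text{unit})\cdot\prod_{i\in I_\alpha}w_i=a_\alpha\prod_{i\in I_\infty}w_i .
$$
We absorb the unit into one $w_i$ with $i\in I_\alpha$, and also $a_\alpha$ if it is non-zero. This is an \'etale change of coordinates over $\Aa^m$, and the equation becomes
\begin{equation}\label{model}
\prod_{I_\alpha}w_i=\prod_{I_\infty}w_i\quad(\text{if }a_\alpha\ne0),\qquad
\prod_{I_\alpha}w_i=a_\alpha\prod_{I_\infty}w_i\quad(\text{if }a_\alpha=0).
\end{equation}
Since $\cV$ is lisse on $S$, the sheaf $\cK$ depends, up to a lisse factor, only on the coordinates $x_i\notin S$. These have not been changed. Over $T$, the situation at infinity is therefore locally a product with $T$, and
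\begin{equation}\label{ula}
u_!\cK\text{ and }Ru_*\cK\text{ are locally acyclic over }T\text{ at all points at infinity.}
\end{equation}

Now fix a root $\alpha$. Let $Q=P/(t-\alpha)$, with torus $T'$. For a representation $\rho'$ of $\fS_{n-e}$, let $K'_e(\rho')$ be the complex on $T'$ obtained as the direct image with compact supports of $\cA(\rho')$ under
$$
f\longmapsto(t-\alpha)^ef\bmod Q\qquad(f\in M_{n-e}).
$$
Define $K^\circ_e(\rho')$ in the same way, using only the $f$ with $f(\alpha)\ne0$. Let $I\subset D$ be the inertia and decomposition groups of the hyperplane $a_\alpha=0$, so that $D/I$ is the Galois group of the function field of $T'$. Brackets denote the alternating sum of the generic stalks of cohomology.

\begin{proposition}\label{pr-bd}
The inertia group of each boundary hyperplane acts unipotently on the cohomology of $K(\rho)$. As virtual representations of $D$,
\begin{equation}\label{nearby}
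[K(\rho)]=\sum_{e=1}^n\sum_{r=0}^{e-1}(-1)^r\Bigl[K^\circ_e\Bigl(\bigl(\wedge^r\St_e(-r)\otimes\cV_\alpha^{\otimes e}\otimes\rho\bigr)^{\fS_e}\Bigr)\Bigr].
\end{equation}
If $\rho$ is admissible, then geometrically
\begin{equation}\label{nearby2}
[K(\rho)]=[K'_1(\cV_\alpha\otimes\rho|_{\fS_{n-1}})]+\sum\pm[K'_e(\rho')],
\end{equation}
where every term of the sum has $e\ge2$ and $\rho'$ admissible.
\end{proposition}

\begin{proof}
We compute the nearby cycles $R\Psi(u_!\cK)$ over the henselization of $\Aa^m$ at the generic point of $a_\alpha=0$.

They vanish at infinity. Indeed, in \eqref{model}, choose one coordinate $v_\beta$ among the $w_i$, $i\in I_\beta$, for each $\beta\in S$. The equations are linear and homogeneous in $v=(v_\beta)$. So, up to a lisse factor, $u_!\cK$ is zero on $v=0$ and is pulled back elsewhere from $\Pp^m\times B$, where $B$ is the space of the remaining coordinates. Blow up $v=0$ in the ambient space. Locally on the blow-up, the sheaf is the external product of a sheaf on $\Pp^m\times B$ with the extension by zero of $\Ql$ from $\mathbb{G}_m$ to $\Aa^1$. Its nearby cycles vanish on the exceptional divisor, and proper base change gives the claim.

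Now take a point of the special fibre in $\Aa^n$, and let $I_\alpha=\{i:x_i=\alpha\}$ have $e\ge1$ elements. The coordinates which are not roots of $(t-\alpha)N$ take at least $m-1$ distinct values. Otherwise the point would lie on a subvariety of dimension less than $m-1$, which cannot dominate $T'$. The logarithmic differential of the map to $T'$ is the Cauchy matrix $(1/(x_i-\beta))_{Q(\beta)=0}$. So we may replace $m-1$ of these coordinates by the coordinates of $T'$. Locally, the family is then the product of $\prod_{I_\alpha}w_i=a_\alpha$ with a constant family, and $\cK$ comes from the second factor, up to a lisse sheaf. By the formula for semistable reduction \cite[Exp.~I]{SGA7}, $I$ acts trivially on $R^r\Psi\cK$, and on each stratum
$$
R^r\Psi\cK=\cK\otimes\wedge^r(\Ql^{I_\alpha}/\Ql)(-r),
$$
compatibly with $\fS_n$.

Proper base change now shows that $I$ acts unipotently. Summing over the strata and taking $\fS_n$-invariants gives \eqref{nearby}. Changing the coordinate on $\Pp^1$ exchanges the roles of $\infty$ and $\alpha$, which deals with the hyperplane at infinity.

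Finally, stratify by the order of vanishing at $\alpha$. This writes $[K'_e(\rho')]$ as $[K^\circ_e(\rho')]$ plus admissible terms $[K^\circ_{e'}(\rho'')]$ with $e'>e$. Inverting this triangular system gives \eqref{nearby2}.
\end{proof}

\begin{corollary}\label{co-triv}
Let $G$ be the geometric monodromy group of a direct sum of irreducible constituents of the generic cohomology of complexes $K(\rho)$. An algebraic quotient of $G$ in which the inertia groups of all divisors of $T$ are trivial is itself trivial.
\end{corollary}

\begin{proof}
By purity of the branch locus, the representation in this quotient is unramified on $T$. It is unipotent, hence tame, along the boundary. The geometric tame fundamental group of $T$ is abelian and generated by the boundary inertia groups. So the quotient is unipotent. It is also reductive, because $G$ is.
\end{proof}

\subsection{Ramification inside the torus}
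We work over $\overline{\mathbb{F}}_q$. Let $\be=(e_1,\dots,e_{m-1})$ be an unordered tuple of positive integers, with sum $|\be|\le n$. In cases $d$ and $\lambda$ we allow only $e_j\in\{1,2\}$. In all cases the $e_j$ are then prime to the characteristic. Let $\Delta_\be\subset T$ be the closure of the set of classes of the polynomials $\prod_j(t-x_j)^{e_j}$, for $x\in C^{m-1}$.

\begin{lemma}\label{lm-disc}
The variety $\Delta_\be$ is a hypersurface, and its general point comes from only one such polynomial. If $c\Delta_\be=c'\Delta_{\be'}$ with $c,c'\in T$, then $\be=\be'$ and $c=c'$.
\end{lemma}

\begin{proof}
Suppose that the $x_j$ are distinct, and put $A=\prod(t-x_j)$. The image of the logarithmic differential at $x$ is spanned by the classes $1/(t-x_j)$. It is the hyperplane $\{w/A:\deg w<m-1\}$. Its orthogonal for the pairing $\sum_\alpha v(\alpha)w(\alpha)/P'(\alpha)$ is spanned by $A$. Hence $\Delta_\be$ is a hypersurface, and its tangent space at a general point, translated to the identity, determines $A$.

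Let a general point of $c\Delta_\be=c'\Delta_{\be'}$ come from $x$ and from $x'$. By dimension, both have distinct coordinates, so they agree after reordering. Thus, for some ordering of $\be'$, we have $\prod(\alpha-x_j)^{e_j-e'_j}=(c'/c)_\alpha$ for a dense set of $x$. This forces $e_j=e'_j$ for all $j$, and $c=c'$. The same argument gives the uniqueness.
\end{proof}

\begin{proposition}\label{pr-ram}
Let $\rho$ be admissible, and assume \eqref{hyp}.

\emph{(1)} The generic cohomology of $K(\rho)$ is unramified along every divisor of $T$ other than the $b\Delta_\be$, where $b\mid N$ is monic and $\deg b+|\be|=n$. If $k\ge L$, then $K(\rho)$ is lisse on the complement $U$ of these divisors.

\emph{(2)} Let $k\ge L$ and $i\ge0$. Every element of the inertia group of a divisor of $T$ has drop at most $2^L\delta_i$ on the cohomology of $K(\rho_i)$.
\end{proposition}

\begin{proof}
By \eqref{ula}, only points at finite distance contribute vanishing cycles. The drop is at most the total dimension of the vanishing cycles.

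The map $C^n\to T$ has a Cauchy matrix as logarithmic differential. So it is smooth wherever the $x_i$ take at least $m$ values. This proves (1) in case $\Lambda$.

In case $d$, let $\cD_n$ be the direct image of $\Ql$ under the multiplication map $\coprod_jM_j\times M_{n-j}\to M_n$. It is $\cA((\Ql^2)^{\otimes n})$, so each $\cA(\rho_i)$ is a summand of it. The differential of $(f_1,f_2)\mapsto f_1f_2\bmod P$ has rank $\min(m,n-\deg\gcd(f_1,f_2))$. For $k\ge0$, a critical point therefore has $f_1f_2=g^2r$ with $\deg g=k+1$ and $\deg r=h$. For $k<0$ the whole image lies in $\Delta_{(1,\dots,1)}$ or has codimension at least $2$. This proves (1) in case $d$.

In both cases, by Lemma~\ref{lm-disc}, a single polynomial $f$ contributes over the generic point of $\Delta_\be$. Its preimages in $C^n$ form one orbit, with stabilizer $\fS_\be=\prod\fS_{e_j}$. At such a preimage the differential has corank one. Its kernel is defined by $\sum\dot x_i=0$ on each block of equal coordinates. The cokernel is detected by the linear form $(\xi_\alpha)$ for which $\xi(x)=\sum\xi_\alpha/(x-\alpha)$ equals $A(x)/P(x)$, and the Hessian is $\sum\xi'(x_i)\dot x_i^2$. It is non-degenerate on the kernel, since $A$ has simple roots and $2\prod e_j$ is invertible.

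So the fibre has an ordinary double point there. Its space of vanishing cycles is a line, on which $\fS_\be$ acts through the determinant on the kernel, that is, by $\sgn$ \cite[Exp.~XV]{SGA7}. The vanishing cycles of $\cA(\rho)$ thus have dimension $\dim\mathrm{Hom}_{\fS_\be}(\sgn,\rho)$.

In case $\Lambda$, the restriction of $\St_n$ to $\fS_\be$ is $\bigoplus\St_{e_j}\oplus\Ql^{m-2}$, and this dimension is $\binom{m-2}{i}$. In case $d$, we have
$$
\mathrm{Hom}_{\fS_\be}(\sgn,(\Ql^2)^{\otimes n})=(\wedge^2\Ql^2)^{\otimes(k+1)}\otimes(\Ql^2)^{\otimes h}.
$$
This gives $2^h$ for $\cD_n$ and, by Schur--Weyl duality, $\binom hi-\binom h{i-1}$ for $\rho_i$.

In case $\lambda$, on the strict henselization of $\Aa^1$ at any point, $\cV$ has a filtration with two graded pieces: $\Ql$, and the extension by zero of $\Ql$ from $N\ne0$. Locally on $M_n$, the sheaf $\cA(\rho_0)$ thus has a filtration whose graded sheaf is the analogue of $\cD_n$ with the condition $(f_2,N)=1$. Resolve this condition by the closed conditions $b\mid f_2$, for $b\mid N$. We find that $\cA(\rho_0)$ is locally an iterated cone of shifts of the direct images of the $\cD_{n-\deg b}$ under multiplication by $b$, each taken once. Part (1) now follows from case $d$. For (2), note that $L\le k<m$, so the divisors attached to different $b$ are distinct by Lemma~\ref{lm-disc}. Each carries vanishing cycles of dimension at most $2^{h+\deg b}$.
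\end{proof}

\subsection{The error term as a trace function}
To make the estimates uniform we use quantitative sheaf theory~\cite{QST}. It attaches to each complex a complexity which bounds its Betti numbers. This complexity stays bounded under tensor products, under direct and inverse images by maps of bounded degree, and under passage to constituents of perverse cohomology. The complexity of $\cV$ is bounded in terms of $L$, and the complement of $U$ has bounded degree. So, when $L\le k$, all Betti numbers below are bounded in terms of $n$ and the number of tensor factors.

\begin{proposition}\label{pr-F}
Let $k\ge L$. There are self-dual semisimple lisse sheaves $\cF_i$ on $U$, pure of weight $0$, such that
\begin{equation}\label{KF}
[K(\rho_i)]=(-1)^k[\cF_i(-k/2)]+(\text{geometrically constant terms})
\end{equation}
and
\begin{equation}\label{EF}
E_i(a)=(-1)^kt_{\cF_i}(a)+O_n(q^{-1/2})\qquad(a\in U(\Fq)).
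\end{equation}
We have $\cF_i=0$ for $i<0$. For $i\ge0$, the sheaf $\cF_i$ is either zero, or geometrically irreducible and non-constant. Two non-zero $\cF_i$ with different indices are not geometrically isomorphic.
\end{proposition}

\begin{proof}
The map $\Pi:C^n\to T$ is affine, and $\cK[n]$ is perverse and pure of weight $n$. By \cite[\S\S4.1, 5.1, 5.4]{BBD}, $R\Pi_!\cK[n]$ lies in perverse degrees $\ge0$ and has weights $\le n$, while $R\Pi_*\cK[n]$ lies in perverse degrees $\le0$ and has weights $\ge n$. By \eqref{ula}, the cone of the natural map between them is lisse on $T$. Hence every constituent of the cohomology of $K(\rho_i)$ on $U$ either has degree and weight $k$, or is lisse on $T$. In the second case it is geometrically constant, by Corollary~\ref{co-triv}.

Let $\cF_i(-k/2)$ be the sum of the geometrically non-constant constituents. Then \eqref{KF} holds. The traces of $K(\rho_i)$ are real over all extensions of $\Fq$, so $\cF_i$ is self-dual, by purity and Chebotarev's theorem.

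On $U(\Fq)$, the difference $E_i-(-1)^kt_{\cF_i}$ is constant. We have $\Ee_U(t_{\cF_i})\ll q^{-1/2}$. We also have $\Ee_U(E_i)\ll q^{-1/2}$, by Cauchy's inequality on the complement of $U$, since $\Ee_T(E_i)=0$. This gives \eqref{EF}.

As $q\to\infty$, the upper limit of $\Ee_U(t_{\cF_i}^2)$ is the dimension of the algebra of geometric endomorphisms of $\cF_i$. By Lemma~\ref{lm-var}, it is $0$ for $i<0$, and at most $1$ for $i\ge0$. When it is $1$, the classes outside $U$ contribute $o(1)$ to $\Ee_T(E_i^2)$. Lemma~\ref{lm-var} then gives $\Ee_U(t_{\cF_i}t_{\cF_{i'}})\to0$ for $i'\ne i$, which proves the last claim.
\end{proof}

\section{Proof of Theorem \ref{th-mono}}\label{s3}

Let $V_i$ be the generic stalk of $\cF_i$. We say that $V_i$ is \emph{big} if it is non-zero and the identity component of its geometric monodromy group is $\Sp(V_i)$ or $\SO(V_i)$. We write $G(V_i)$ for this group.

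We may assume that $R\ge2^{L+5}$. Fix $k\ge L$, large in terms of $R$ and $L$. We will prove the following by induction on $h\ge0$, for all fields and moduli.
\begin{equation}\label{ind}
\begin{gathered}
\text{For all }i\ge0,\ V_i\text{ is big and }\dim V_i\ge R\delta_i.\\
\text{The geometric monodromy group of }\textstyle\bigoplus V_i\text{ has identity component }\prod G(V_i).
\end{gathered}
\end{equation}
This implies Theorem~\ref{th-mono}, by \eqref{decomp}, \eqref{EF} and the identity $\sum_{0\le i\le h/2}(h-2i+1)^2=\binom{h+3}3$. Since \eqref{ind} is a geometric statement, we may assume that $P$ splits.

\subsection{First step}
We begin with a criterion for being big.

\begin{lemma}\label{lm-big}
Let $V=V_i\ne0$ have geometric monodromy group $G$. Suppose that the inertia elements of all divisors of $T$ have drop at most $\delta$ on $V$. Suppose also that $G$ contains $\Sp(V')$ or $\SO(V')$, acting on $V$ as the sum of one or two copies of $V'$ and a trivial representation, where $\dim V'>\max(4\delta,20)$. Then $V$ is big.
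\end{lemma}

\begin{proof}
We first show that if $G$ preserves a decomposition $V=W_1\otimes W_2$ with $\dim W_1>\delta$, then $\dim W_2=1$. Let $\sigma=\sigma_1\otimes\sigma_2$ with $\sigma_2$ not scalar, and choose $w$ which is not an eigenvector of $\sigma_2$. Then $\sigma-1$ is injective on $W_1\otimes w$, so $\sigma$ has drop greater than $\delta$. Hence the inertia groups are trivial in $\mathrm{PGL}(W_2)$. By Corollary~\ref{co-triv}, $G$ is trivial there too, and irreducibility gives $\dim W_2=1$.

The irreducible $G^0$-submodules of $V$ all have the same dimension, which is at least $\dim V'>\delta$. If $\sigma$ moves an isotypic component, then $\sigma-1$ is injective on it. So the inertia groups fix every isotypic component. By Corollary~\ref{co-triv} so does $G$, and there is only one. By the first paragraph its multiplicity is $1$. Thus $\fg=\mathrm{Lie}(G)$ is irreducible. It preserves a non-degenerate bilinear form, so it is semisimple.

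By assumption, $\fg$ contains a semisimple element $y\ne0$ of rank at most $4$. Choose a simple ideal in which $y$ has a non-zero component. Write $V=W_1\otimes W_2$, where this ideal acts on $W_1$ and the others on $W_2$. For a suitable $w\in W_1$, the map $y$ is injective on $w\otimes W_2$, so $\dim W_2\le4$. Then $\dim W_1>\max(\delta,5)$, and $G$ must preserve the ideal and the decomposition. Hence $\dim W_2=1$, and $\fg$ is simple, of rank $r\ge10$.

A Cartan subalgebra containing $y$ has a basis of $r$ Weyl conjugates of $y$. So $V$ has at most $4r$ non-zero weights. For a classical simple Lie algebra of rank $r\ge10$, every non-trivial irreducible representation other than the standard one and its dual has a Weyl orbit of at least $r(r+1)/2>4r$ weights. (Take the highest weight, unless it is $c\omega_1$ or its dual with $c\ge2$; for $c\omega_1$, take $(c-2)\omega_1+\omega_2$.) So $V$ is standard, and self-duality excludes $\mathfrak{sl}(V)$.
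\end{proof}

\subsection{Study of $h=0$ for $d$ and $\lambda$}
Here $m=k+2$, $n=2m-2$, and $i=0$ is the only index. Formula \eqref{fe} holds with $r=L$. It also holds in case $d$, with $\eta=1$ and $\gamma_0=1$, since the Schur function is then $\det^2$.

Write $\chi=(\chi_\alpha)$ and $\chi_\infty=\prod\overline{\chi}_\alpha$. A polynomial $f$ of degree less than $m$ lies in $M_{m-1}$ exactly when $\sum f(\alpha)/P'(\alpha)=1$. So the leading coefficient of the $L$-function of $\chi$ is a Jacobi sum. For $\chi$ primitive and odd, we get
$$
(\det\Theta_\chi)^2=\chi(P')^2\,q^{-(m+1)}\prod_{\beta\in S}\tau(\chi_\beta)^2,
$$
where $\tau$ is the Gauss sum. Let $\Kl$ be the normalized Kloosterman sum over $\Fq$, so that $\sum_x\Kl(x)\psi(x)=q^{-1/2}\tau(\psi)^2$ for every multiplicative character $\psi$. Put
$$
E^*(a)=q^{-(L+1)/2}\sum_{v}\lambda(v)\prod_{\beta\in S}\Kl\bigl(b_\beta v(\beta)\bigr),\qquad b_\alpha=\frac{a_\alpha}{N(\alpha)P'(\alpha)^2},\quad b_\infty=1.
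$$
Here $v$ runs over the polynomials of degree $L$ coprime to $P$, and $v(\infty)$ is the leading coefficient. By $\lambda(v)$ we mean the value at the associated monic polynomial, or $1$ in case $d$. The Mellin transforms of $E_0$ and $\eta E^*$ agree at primitive odd characters, and are $O(q^{m/2})$ at the others. Hence
\begin{equation}\label{vor}
\Ee_T|E_0-\eta E^*|^2\ll q^{-1}.
\end{equation}

We compute the moments of $E^*$ as in \cite{FGKM}. The sum is unchanged when $(b_\beta)$ is multiplied by a scalar, so we may average over all the $b_\beta\in\Fq^\times$ independently. We use the independence of Kloosterman sheaves (\cite{Ka1} and \cite[\S3]{FGKM}; the proof is the same over any finite field). It says that the average over $b$ of $\Kl(bx_1)\cdots\Kl(bx_\kappa)$ is $O_\kappa(q^{-1/2})$ if some $x_j$ occurs only once, and is $1+O_\kappa(q^{-1/2})$ if each $x_j$ occurs exactly twice.

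Expand $(E^*)^\kappa$ as a sum over $(v_1,\dots,v_\kappa)$. Two distinct $v$ agree at no more than $L$ points of $S$. So the tuples in which some $v_j$ occurs only once contribute
$$
\ll q^{\kappa(L+1)/2}\,q^{-(m+1-(\kappa-1)L)/2},
$$
which tends to $0$ if $m\ge\kappa(2L+1)$. Tuples with fewer than $\kappa/2$ distinct entries contribute $o(1)$. The others consist of $\kappa/2$ pairs, and for all but a proportion $O(1/q)$ of them, different pairs take different values at each point of $S$. Since the mean square of $\lambda(v)$ tends to $1$, we obtain
$$
\Ee_T\bigl((E^*)^\kappa\bigr)\longrightarrow g_\kappa\qquad\text{for }\kappa\le m/(2L+1).
$$

By \eqref{EF}, \eqref{vor} and uniform integrability, $\Ee_U(t_{\cF_0}^\kappa)\to g_\kappa$ for even $\kappa\le m/(2L+1)-2$. The upper limit of this average is the dimension of the space of geometric invariants in $V_0^{\otimes\kappa}$, which therefore equals $g_\kappa$. In particular $\dim V_0\ge g_\kappa^{1/\kappa}$, so $\dim V_0\ge R$ when $k$ is large.

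We now apply \cite[Theorem~1.4]{GT}. It states that if $\dim V>6$, and a reductive subgroup of $\Sp(V)$ or $\mathrm{O}(V)$ has no more invariants in $V^{\otimes8}$ than the whole group, then it contains the derived group. Here both numbers of invariants are $g_8=105$. So $V_0$ is big, and \eqref{ind} holds.

\subsection{Study of $h=0$ for $\Lambda$}
Here $P=(t-\alpha)(t-\beta)$, $n=k+2$, $\rho_0=\sgn$ and $t_0=(-1)^n\mu$. For a character $\chi$ modulo $t-\beta$, consider $\sum\mu(f)\chi(f)z^{\deg f}$, summed over monic $f$ coprime to $P$. It equals $(1-\chi(\beta-\alpha)z)^{-1}$ if $\chi\ne1$, and $(1-qz)/(1-z)^2$ if $\chi=1$. Therefore
$$
\sum_{\substack{f\in M_r(\Fq)\\ f(\alpha)\ne0,\ f(\beta)=c}}\mu(f)=-r\qquad\text{for }c\neq 0,\ (\beta-\alpha)^r.
$$
In \eqref{nearby} only the terms with $r=e-1$ survive. By Chebotarev's theorem we get, on the arithmetic decomposition group $D$,
$$
(-1)^k[K(\sgn)]=\sum_{e=1}^{n-1}(n-e)\,[\Ql(1-e)].
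$$
The mean of the trace function of $K(\sgn)$ is bounded, by the case $\chi=1$ above. By \eqref{EF}, the constant terms in \eqref{KF} then have trace $O(q^{(k-1)/2})$ over all extensions, so they have weights less than $k$. Hence each $\Ql(-j)$ with $k/2\le j\le k$ occurs in the restriction of $\cF_0(-k/2)$ to $D$. In particular $\dim V_0\ge k/2\ge R$.

The geometric monodromy group $G$ of $V_0$ is infinite. Otherwise, as it is irreducible, its normalizer in $\Sp(V_0)$ or $\mathrm{O}(V_0)$ would be finite. But this normalizer contains the image of $D$, in which some element has an eigenvalue of absolute value greater than $1$.

By Proposition~\ref{pr-ram}, the only divisor of $T$ along which $V_0$ ramifies is the irreducible curve $\Delta_{(n)}$, and there is a single vanishing cycle. Inertia thus acts by transvections along one vector, or by one reflection. By Corollary~\ref{co-triv}, the conjugates of these generate a Zariski-dense subgroup of $G$. By \cite[\S4.4]{De}, an irreducible algebraic group generated in this way is the symplectic group, the orthogonal group, or finite. So $V_0$ is big, and \eqref{ind} holds.

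\subsection{The induction step}
Let $h\ge1$. We keep the notation of Proposition~\ref{pr-bd}, and take $D$ to be the geometric decomposition group. The modulus $Q$ and the degree $n-1$ have the same $k$, and have $h-1$ in place of $h$. Let $V'_i$ be the corresponding representations, translated on $T'$ by the class of $t-\alpha$, and let $\delta_i'$ be the corresponding numbers. They satisfy \eqref{ind}. We set $V'_i=0$ and $\delta'_i=0$ when $i$ is negative or out of range.

By Proposition~\ref{pr-ram}(1), the term $K'_e(\rho')$ in \eqref{nearby2} can ramify in $T'$ only along the divisors
\begin{equation}\label{divs}
(t-\alpha)^e\,b\,\Delta'_\be,\qquad b\mid N,\quad e+\deg b+|\be|=n,
\end{equation}
where $\Delta'_\be$ is formed with the modulus $Q$. A divisor with $e=1$ never equals one with $e\ge2$. Otherwise Lemma~\ref{lm-disc} would give $b\equiv(t-\alpha)^{e-1}b'\bmod Q$, with both sides of the same degree, which is at most $L<m-1$. They would then be equal, whereas $b(\alpha)\ne0$.

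Let $\Gamma$ be the closed normal subgroup of $D/I$ generated by the inertia groups of the divisors \eqref{divs} with $e=1$. It acts trivially on all terms with $e\ge2$, and on constant terms. In cases $d$ and $\Lambda$, the branching rule says that $\rho_i$ restricts to $\fS_{n-1}$ as the sum of the admissible representations with indices $i$ and $i-1$, whenever these exist. So \eqref{nearby2} and \eqref{KF} show that the semisimplification of $V_i$ under $D$ is
\begin{equation}\label{branch}
V'_i\oplus V'_{i-1}\oplus W\quad(\text{cases }d,\ \Lambda),\qquad V'_0\oplus V'_0\oplus W\quad(\text{case }\lambda),
\end{equation}
where $\Gamma$ acts trivially on $W$. Correspondingly $\delta_i=\delta'_i+\delta'_{i-1}$, or $\delta_0=2\delta'_0$. Hence $\dim V_i\ge R\delta_i$, and in particular $V_i\ne0$.

By Corollary~\ref{co-triv}, each non-zero $V'_j$ is ramified along some divisor of $T'$. This divisor has $e=1$. An inertia element acting non-trivially has drop at most $2^L\delta'_j<\dim V'_j$, so it is not scalar on $V_j'$. The Zariski closure of $\Gamma$ in the monodromy group of $\bigoplus V'_j$ is normal. It contains the commutators of this element with the simple factor $G(V'_j)$, and hence it contains that factor.

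Let $G$ be the geometric monodromy group of $V_i$. A Levi subgroup of the Zariski closure of $D$ in $G$ acts on $V_i$ as \eqref{branch}. By the last paragraph, $G$ thus contains $G(V'_j)$ for each $V'_j$ occurring in \eqref{branch}, acting as one or two copies of $V'_j$ plus a trivial representation. For one such $j$ we have $\delta'_j\ge\delta_i/2$, and then
$$
\dim V'_j\ge R\delta'_j>\max(4\cdot2^L\delta_i,\,20).
$$
By Proposition~\ref{pr-ram}(2) and Lemma~\ref{lm-big}, $V_i$ is big.

It remains to prove independence, for which we argue as in the Goursat--Kolchin--Ribet criterion. Suppose that the Lie algebra of the monodromy group of $\bigoplus V_i$ is not the full product. Then two different $V_i$, $V_{i'}$ are the standard representation of the same simple ideal, which has rank at least $16$. So $V_{i'}\simeq V_i\otimes\psi$ geometrically, for some character $\psi$. An inertia element of a divisor of $T$ has a fixed space of more than half the dimension in both $V_i$ and $V_{i'}$, so $\psi$ is trivial on it. By Corollary~\ref{co-triv}, $\psi=1$. This contradicts the last claim of Proposition~\ref{pr-F}, and completes the proof of \eqref{ind}. \qed

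\section{Proof of Theorem \ref{th-mom}}

Apply Theorem~\ref{th-mono} with $R=\kappa+1$. Since the traces are $O_n(1)$,
$$
\frac1{\varphi(P)}\sum_{a\in U(\Fq)}E_\star(a)^\kappa=\sum_{i_1,\dots,i_\kappa}c_{i_1}\cdots c_{i_\kappa}\,\Ee_U\bigl(t_{\cF_{i_1}}\cdots t_{\cF_{i_\kappa}}\bigr)+O_{n,\kappa}(q^{-1/2}).
$$
By Deligne's theorem, each average on the right is, up to $O_{n,\kappa}(q^{-1/2})$, the trace of Frobenius on the geometric invariants of $V_{i_1}\otimes\cdots\otimes V_{i_\kappa}$.

All the dimensions exceed $\kappa$. By classical invariant theory, the invariants of $\prod G(V_i)$ therefore have a basis indexed by the pairings of $\{1,\dots,\kappa\}$ which match equal indices. (This is how Gaussian moments arise for traces of random matrices; see~\cite{DS}.) These tensors are built from the bilinear forms of the $\cF_i$, so they are fixed by the whole arithmetic monodromy group. The trace is thus the number of such pairings. There are $g_\kappa$ pairings of $\{1,\dots,\kappa\}$, and summing over the indices gives
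$$
g_\kappa\Bigl(\sum_ic_i^2\Bigr)^{\kappa/2}=g_\kappa\,\sigma_\star^\kappa. \qquad\qed
$$

\section{Proof of Corollary \ref{cor}}

The Gaussian law is determined by its moments and has a continuous distribution function. So, given $\epsilon>0$, there are $\kappa_0$ and $\epsilon'>0$ with the following property: a probability measure whose first $\kappa_0$ moments are within $\epsilon'$ of $g_1,\dots,g_{\kappa_0}$ gives every interval its Gaussian mass up to $\epsilon/2$. Choose $k_0$ so that Theorem~\ref{th-mom} applies to all $\kappa\le\kappa_0$. For $q$ large in terms of $n$ and $\epsilon$, the law of $E_\star/\sigma_\star$ on $U(\Fq)$ is such a measure. The remaining classes form a proportion $O_n(1/q)$, which is then at most $\epsilon/2$. This proves the corollary, and the case $\star=d$ is Theorem~\ref{th-d}. \qed

\end{document}
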